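\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\title{Normal subgroups and bounded cohomology\\ of open 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}

\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\QH{\widetilde{QH}}
\def\diam{\operatorname{diam}}
\def\Isom{\operatorname{Isom}}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a connected 3-manifold, with no
finiteness assumption. We prove that either $\Gamma$ is virtually
solvable, or $\Gamma$ is SQ-universal and the kernel of
$H^2_b(\Gamma;\R)\to H^2(\Gamma;\R)$ has infinite dimension. In
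particular, no infinite simple group is a 3-manifold group. For compact
manifolds the alternative follows from acylindrical hyperbolicity. That
argument cannot be extended: we construct an open 3-manifold whose group
is not virtually solvable, has no proper subgroup of finite index and has
no acylindrically hyperbolic quotient. The proof instead builds
quasi-homomorphisms and small cancellation quotients of all finitely
generated subgroups with the same words and the same constants.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group. The {\it defect} of a function
$\phi:\Gamma\to\R$ is the supremum of $|\phi(gh)-\phi(g)-\phi(h)|$, and
functions of finite defect are {\it quasi-homomorphisms}. Those that
restrict to homomorphisms on cyclic subgroups are {\it homogeneous}. We
write $\QH(\Gamma)$ for the space of homogeneous quasi-homomorphisms
modulo homomorphisms. It is isomorphic to the kernel of
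$H^2_b(\Gamma;\R)\to H^2(\Gamma;\R)$, and it vanishes for amenable groups.
The group $\Gamma$ is {\it SQ-universal} if every countable group embeds
in a quotient of $\Gamma$.

For compact 3-manifolds both notions are well understood. Fujiwara and
Ohshika \cite{FO} determined when the second bounded cohomology is
infinite-dimensional, assuming geometrization. Minasyan and Osin \cite{MO}
proved that a subgroup of a compact 3-manifold group is virtually
polycyclic, or is acylindrically hyperbolic modulo a cyclic normal
subgroup. Acylindrically hyperbolic groups have infinite-dimensional $\QH$
\cite{BF02} and are SQ-universal \cite{DGO}.

Much less is known about open 3-manifolds. Solvable fundamental groups
were studied by Evans and Moser \cite{EM}, but there is no geometrization
theorem to describe the others, and even a manifold that is exhausted by
hyperbolic ones need not be hyperbolic \cite{Cr}. By Scott's theorem
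\cite{Sc} the fundamental group is an increasing union of compact
3-manifold groups. However, a union can lose all the normal subgroups of
its terms. For example, if one alternately takes the free product with
$\Z$ and embeds the result in a simple group, one obtains a simple group
which is an increasing union of acylindrically hyperbolic groups. As far
as we know, it has remained open whether this can happen for a
3-manifold. We show that it cannot.

In this paper a 3-manifold is connected and second countable. It may be
noncompact or non-orientable, and it may have boundary.

\begin{thm}\label{three}
Let $\Gamma$ be the fundamental group of a 3-manifold. Exactly one of the
following holds.
\begin{enumerate}[(1)]
\item $\Gamma$ is virtually solvable, and $\QH(\Gamma)=0$.
\item $\Gamma$ is SQ-universal, and $\QH(\Gamma)$ is infinite-dimensional.
\end{enumerate}
\end{thm}

\begin{cor}
The fundamental group of a 3-manifold has no infinite simple subgroup.
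\end{cor}

\begin{proof}
A subgroup is the fundamental group of a covering space, so Theorem
\ref{three} applies to it. An infinite virtually solvable group is not
simple. A countable SQ-universal group has uncountably many quotients,
because there are uncountably many 2-generator groups.
\end{proof}

One might hope to prove Theorem \ref{three} by extending the theorem of
Minasyan and Osin to open manifolds. The extension is false, even if we
allow finite covers and arbitrary quotients.

\begin{thm}\label{example}
There is an open orientable 3-manifold whose fundamental group is
nonabelian and locally free, has no proper subgroup of finite index, and
has no acylindrically hyperbolic quotient.
\end{thm}

So we do not look for an action of $\Gamma$. We use a sequence of actions
of larger and larger subgroups, and we ask for no compatibility between
them. What we require is that two fixed elements satisfy two
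scale-invariant inequalities, with the same constant $N$, in all of these
actions. We call such elements an {\it $N$-pair}. This term and the term
{\it rigid} are defined in Section \ref{s:axioms}.

\begin{main}
Let $\Gamma$ be the union of subgroups
$\Gamma_1\subset\Gamma_2\subset\cdots$, let $a,s\in\Gamma_1$, and let
$N\ge 1$. Suppose that each $\Gamma_n$ has an isometric action on a
complete $CAT(-1)$ space for which $(a,s)$ is an $N$-pair. Then
$\QH(\Gamma)$ is infinite-dimensional. If the pair is rigid for each of
these actions, then $\Gamma$ is SQ-universal.
\end{main}

The proof depends on earlier work in several places. The
quasi-homomorphisms of each $\Gamma_n$ are those of Bestvina and Fujiwara
\cite{BF09}, which descend from the counting functions of Brooks
\cite{Br}. Uniform bounds for such functions were used by Calegari and
Fujiwara \cite{CF} to prove gap theorems for stable commutator length.
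Gap theorems already give some information about unions. For instance, the
theorem of Duncan and Howie \cite{DH} implies that $\QH\neq 0$ for
nonabelian locally free groups. Proving SQ-universality through a free
subgroup all of whose quotients extend is the method of Olshanskii
\cite{Ol} and Delzant \cite{De} for hyperbolic groups. To find $N$-pairs
of bounded word length we use an inequality of Breuillard and Fujiwara
\cite{BrF}.

Section \ref{s:axioms} contains the definition of an $N$-pair, and Section
\ref{s:chains} describes the geodesics spelled by words in $a$ and $s$.
The two assertions of the Main Theorem are proved in Sections \ref{s:qh}
and \ref{s:sq}. In Section \ref{s:standard} we find $N$-pairs in groups
acting on trees and on real hyperbolic spaces. Theorem \ref{three} is
proved in Section \ref{s:three} and Theorem \ref{example} in Section
\ref{s:example}.

\section{Axioms}\label{s:axioms}

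Let a group $G$ act by isometries on a complete $CAT(-1)$ space $X$. The
action may have a kernel, and $X$ need not be proper. We write $|p-q|$ for
the distance, $\pi_A$ for the nearest point projection to a geodesic line
$A$, and $\ell(g)=\inf_p|p-gp|$ for the translation length of $g$. An
element with $\ell(g)>0$ translates along a unique line, its axis.

\begin{definition}
Let $a,s\in G$. Assume that $\ell(a)\ge 1$, and let $A$ be the axis of
$a$. We say that $(a,s)$ is an {\it $N$-pair} if the following two axioms
hold.
\begin{enumerate}
\item[{\bf (SH)}] $sA\neq A$, and $|x-sx|\le N\ell(a)$ for some $x\in A$.
\item[{\bf (BP)}] $\diam\pi_A(\gamma A)\le N\ell(a)$ for every
$\gamma\in G$ with $\gamma A\neq A$.
\end{enumerate}
The pair is {\it rigid} if every element of $G$ that fixes $A$ pointwise
acts trivially on $X$.
\end{definition}

Thus $s$ is short and the translates of $A$ have bounded projections, when
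both are measured in units of $\ell(a)$. Since $\ell(a)\ge 1$, the space
is still $CAT(-1)$ after we divide its metric by $\ell(a)$. From here to
the end of Section \ref{s:sq} we make this normalization, so that
$\ell(a)=1$, and we fix a point $x$ as in (SH). By an {\it $a$-line} we
mean a translate $\gamma A$ with $\gamma\in G$. A constant is
{\it universal} if it depends on none of the data.

\begin{lemma}\label{same}
If the $R$-neighborhoods of two $a$-lines intersect in a set of diameter
greater than $N+6R$, then the two lines are equal.
\end{lemma}

\begin{proof}
We may assume that the lines are $A$ and $\gamma A$. A point of the
intersection is within $R$ of some $p\in\gamma A$, and
$|p-\pi_A(p)|\le 2R$. So the intersection lies in the $3R$-neighborhood of
$\pi_A(\gamma A)$, and (BP) applies.
\end{proof}

\section{Chains}\label{s:chains}

Let $M$ be a large positive integer. It will be subject to finitely many
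lower bounds, each depending only on $N$.

\begin{definition}
A {\it chain} is a sequence of oriented segments
$$P_i=[u_ix,\;u_ia^{n_iM}x],\qquad i\in\Z,$$
where the $n_i$ are nonzero integers, $u_i\in G$, and
$u_{i+1}=u_ia^{n_iM}s^{\pm1}$. We call $P_i$ a {\it block} and $|n_i|$ its
{\it weight}.
\end{definition}

The block $P_i$ has length $|n_i|M$ and lies on the $a$-line $u_iA$. By
(SH), consecutive blocks lie on different $a$-lines, and the terminal
point of $P_i$ is within $N$ of the initial point of $P_{i+1}$. Translates
of chains are chains.

\begin{lemma}[Chains follow lines]\label{line}
There is $D=D(N)$ such that the following holds when $M$ is large. For
every chain there is a unique geodesic line $L$ at finite Hausdorff
distance from the union of its blocks. The points $\pi_L(u_ix)$ appear on
$L$ in order, and the endpoints of the interval
$I_i=[\pi_L(u_ix),\pi_L(u_{i+1}x)]$ are within $D$ of the corresponding
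endpoints of $P_i$.
\end{lemma}

\begin{proof}
Put $p_i=u_ix$. The segment $[p_i,p_{i+1}]$ has length at least $M-N$, and
by convexity it lies in the $N$-neighborhood of $u_iA$. The segments
$[p_i,p_{i-1}]$ and $[p_i,p_{i+1}]$ stay within a universal distance of
each other for a length equal to the Gromov product
$(p_{i-1}|p_{i+1})_{p_i}$. Since $u_{i-1}A\ne u_iA$, Lemma \ref{same}
bounds this product by some $c=c(N)$. Hence the broken geodesic through
the $p_i$ is an $(M-N)$-local $(1,2c)$-quasi-geodesic. For large $M$ it is
a quasi-geodesic with constants depending only on $N$, and it is uniformly
close to the line joining its two ends \cite[Chapter 3]{CDP}. The
projections of the $p_i$ are in order because $M$ is large compared with
these constants.
\end{proof}

We call $L$ the {\it line of the chain}, and orient it in the direction of
increasing $i$. We take $M\ge 4D$, so that
\begin{equation}\label{length}
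|n_i|M/2\le |I_i|\le(|n_i|+1)M.
\end{equation}
If $g\in G$ satisfies $gu_i=u_{i+p}$ for all $i$, where $p>0$, then $L$ is
the axis of $g$ and $\ell(g)=|I_1|+\cdots+|I_p|$.

The next lemma says that the weights can be read off from the line.

\begin{lemma}[Matching]\label{match}
For every $R$ there is $c=c(N,R)$ such that the following holds when $M$
is large in terms of $N$ and $R$. Let $(P_i)$ and $(P'_j)$ be chains with
lines $L$ and $L'$. Suppose that $k\ge1$ and that
$I_0\cup\cdots\cup I_{k+1}$ lies in the $R$-neighborhood of $L'$. Then
there are $j\in\Z$ and $e=\pm1$ such that, for $1\le i\le k$, the blocks
$P_i$ and $P'_{j+ei}$ lie on the same $a$-line and have the same weight.
Their endpoints are within $c$ of each other, in the same order if $e=1$
and in the opposite order if $e=-1$.
\end{lemma}

\begin{proof}
Let $J=I_0\cup\cdots\cup I_{k+1}$. There is an isometric embedding
$\iota:J\to L'$ that moves both endpoints by at most $3R$, and by
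convexity it moves every point by at most $3R$. Let $e=1$ if $\iota$
preserves orientation and $e=-1$ otherwise. Put $c_0=N+6(D+3R)+1$. By
Lemmas \ref{same} and \ref{line}, if $\iota(I_i)\cap I'_m$ has length at
least $c_0$, then $P_i$ and $P'_m$ lie on the same $a$-line.

Call a common endpoint of two consecutive intervals a {\it mark}. Each of
the $k+1$ marks in the interior of $\iota(J)$ is within $c_0$ of a mark of
$L'$. Otherwise a single $I'_m$ would overlap both $\iota(I_i)$ and
$\iota(I_{i+1})$ in length at least $c_0$, and then $P_i$ and $P_{i+1}$
would lie on one $a$-line. For the same reason, a mark of $L'$ whose
$c_0$-neighborhood in $L'$ is contained in $\iota(J)$ is within $c_0$ of a
mark in the interior of $\iota(J)$.

Marks of the same kind are at least $M/2$ apart. So for large $M$ the
$k+1$ marks of $\iota(J)$ are within $c_0$ of $k+1$ consecutive marks of
$L'$. This proves the assertions about $a$-lines and endpoints. The
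lengths of two corresponding blocks are multiples of $M$ and differ by at
most $2c_0+4D<M$, so they are equal.
\end{proof}

\section{Quasi-homomorphisms}\label{s:qh}

\subsection{One action}

We recall the construction of \cite[Section 4]{BF09}. Let $\sigma$ be an
oriented geodesic segment in $X$. The {\it modified length} of a piecewise
geodesic path is its length minus the number of its pieces that are
$G$-translates of $\sigma$, traversed in the positive direction. Let
$\lambda_\sigma(p,q)$ be the infimum of the modified lengths of paths from
$p$ to $q$. This function is $G$-invariant and 1-Lipschitz in each
variable. All geodesics in $CAT(-1)$ spaces are $B$-contracting for one
universal $B$, so the results of \cite{BF09} take the following form.

\begin{thm}[{\cite[Proposition 4.2 and Theorem 4.6]{BF09}}]\label{bf}
There are universal constants $L_0\ge 1$, $D_0$ and $\Delta_0$ such that
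the following hold whenever $|\sigma|>L_0$.
\begin{enumerate}[(1)]
\item To compute $\lambda_\sigma(p,q)$ it is enough to use paths in the
$D_0$-neighborhood of $[p,q]$.
\item For $y\in X$, the function
$g\mapsto\lambda_\sigma(gy,y)-\lambda_\sigma(y,gy)$ has defect at most
$\Delta_0$.
\end{enumerate}
\end{thm}

It follows that
$$\phi_\sigma(g)=\lim_{m\to\infty}\frac1m
\big(\lambda_\sigma(g^my,y)-\lambda_\sigma(y,g^my)\big)$$
is a homogeneous quasi-homomorphism of defect at most $4\Delta_0$, and
that it does not depend on $y$.

For $i=1,2,\dots$ put
$$g_i=a^{4iM}\,s\,a^{(4i+3)M}\,s^{-1}\,a^{-(4i+1)M}\,s\,
a^{-(4i+2)M}\,s^{-1}.$$
Both exponent sums are zero, so $g_i$ lies in the commutator subgroup of
$\langle a,s\rangle$.

\begin{prop}\label{dual}
If $M$ is large in terms of $N$, there are homogeneous quasi-homomorphisms
$\phi_i:G\to\R$ of defect at most $4\Delta_0$ such that
$\phi_i(g_i)\ge\frac12$ and $\phi_i(g_j)=0$ for $j\neq i$.
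\end{prop}

\begin{proof}
The word $\cdots g_ig_ig_i\cdots$ spells a chain of period 4, whose line
$L_i$ is the axis of $g_i$. Choose $y_i\in L_i$, and put
$\sigma_i=[y_i,g_i^2y_i]$ and $\phi_i=\phi_{\sigma_i}$. By \eqref{length}
we have $|\sigma_i|>L_0$ for large $M$.

Suppose that a translate $\gamma\sigma_i$ lies in the $D_0$-neighborhood
of $L_j$. It contains four consecutive intervals of the translated chain,
so Lemma \ref{match} applies with $k=2$ and $R=D_0$. Two consecutive
weights of the chain of $g_i$ therefore occur consecutively in the chain
of $g_j$, read in the direction $e$. Different $g_j$ have no weight in
common, and the four weights of $g_i$ are distinct. Hence $j=i$ and $e=1$.

If $j\ne i$, Theorem \ref{bf}(1) now gives
$\lambda_{\sigma_i}(p,q)=|p-q|$ for all $p,q\in L_j$. Thus
$\phi_i(g_j)=0$.

Let $f:X\to\R$ be the projection to $L_i$ followed by an oriented
arclength coordinate. It is 1-Lipschitz. Consider a path from
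$g_i^{2m}y_i$ to $y_i$ in the $D_0$-neighborhood of $L_i$. If a piece of
the path is a translate of $\sigma_i$, then $f$ is larger at its terminal
point than at its initial point, since $e=1$, and the piece contributes
$|\sigma_i|-1\ge0$ to the modified length. Any other piece contributes its
length. So each piece contributes at least the amount by which $f$ drops
along it, and
$$\lambda_{\sigma_i}(g_i^{2m}y_i,y_i)\ge 2m\ell(g_i).$$
In the other direction, $[y_i,g_i^{2m}y_i]$ is a concatenation of $m$
translates of $\sigma_i$, so
$$\lambda_{\sigma_i}(y_i,g_i^{2m}y_i)\le 2m\ell(g_i)-m.$$
Therefore $\phi_i(g_i)\ge\frac12$.
\end{proof}

\subsection{Passing to the union}

\begin{proof}[Proof of the first assertion of the Main Theorem]
The integer $M$ depends only on $N$, so the elements $g_i\in\Gamma_1$ are
the same for all the actions. Let $\phi_{i,n}:\Gamma_n\to\R$ be given by
Proposition \ref{dual}, and extend it by zero to $\Gamma$.

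For fixed $g$ the sequence $(\phi_{i,n}(g))_n$ may be unbounded. We
therefore choose a linear functional $\operatorname{Lim}$ on the space of
all real sequences that agrees, on bounded sequences, with the limit along
a nonprincipal ultrafilter. Put
$$\psi_i(g)=\operatorname{Lim}_n\phi_{i,n}(g).$$
For $g,h\in\Gamma$, all but finitely many of the numbers
$\phi_{i,n}(gh)-\phi_{i,n}(g)-\phi_{i,n}(h)$ have absolute value at most
$4\Delta_0$. By linearity $\psi_i$ has defect at most $4\Delta_0$. In the
same way, $\psi_i$ is homogeneous.

A homogeneous quasi-homomorphism of defect $\Delta$ has absolute value at
most $2r\Delta$ on a product of $r$ commutators. Since
$g_j\in[\Gamma_1,\Gamma_1]$, the sequence $(\phi_{i,n}(g_j))_n$ is bounded
and $\psi_i(g_j)$ is its ultralimit. So $\psi_i(g_i)\ge\frac12$ and
$\psi_i(g_j)=0$ for $j\ne i$. Every homomorphism $\Gamma\to\R$ vanishes on
all the $g_j$. Hence the $\psi_i$ are linearly independent in
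$\QH(\Gamma)$.
\end{proof}

\section{Schottky groups and SQ-universality}\label{s:sq}

We need the following part of the small cancellation theorem of Gromov and
Delzant. See \cite[Section 5]{Co}, or \cite[Proposition 6.23 and Theorem
5.35]{DGO}. No properness of the space or of the action is required there.
Those references work with strongly quasiconvex sets, and the form below
is obtained by applying them to a neighborhood of $Y$ whose radius depends
only on $\alpha$.

\begin{thm}[Small cancellation]\label{sc}
For every $\alpha$ there are $\rho,\epsilon>0$ with the following
property. Let $G$ act by isometries on a $CAT(-1)$ space, let $Y$ be an
$\alpha$-quasiconvex subset with stabilizer $H$, let $K$ be a normal
subgroup of $H$, and let $T\ge\rho$. Assume that
\begin{enumerate}[(1)]
\item $\ell(h)\ge T$ for every nontrivial $h\in K$, and
\item for every $\gamma\notin H$, the $\rho$-neighborhoods of $Y$ and
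$\gamma Y$ intersect in a set of diameter at most $\epsilon T$.
\end{enumerate}
Then the normal closure of $K$ in $G$ intersects $H$ in $K$.
\end{thm}

For an integer $k\ge4$ put
\begin{align*}
h_1&=a^{M}\,s\,a^{9M}\,s\,a^{10M}\,s\cdots s\,a^{(8+k)M}\,s\,a^{2M},\\
h_2&=a^{3M}\,s\,a^{(9+k)M}\,s\,a^{(10+k)M}\,s\cdots s\,a^{(8+2k)M}\,s\,
a^{4M}.
\end{align*}

\begin{prop}\label{cep}
There is a universal $k$ such that the following holds when $M$ is large
in terms of $N$. If $(a,s)$ is a rigid $N$-pair, then $h_1,h_2$ freely
generate a subgroup $H\subset G$, and for every normal subgroup $K$ of $H$
the normal closure of $K$ in $G$ intersects $H$ in $K$.
\end{prop}

\begin{proof}
It is enough to prove this for the image of $G$ in $\Isom(X)$, since both
conclusions pull back to $G$. So we assume that the action is faithful.

{\bf Step 1: the chains.} In a reduced word in $h_1^{\pm1},h_2^{\pm1}$,
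the last power of $a$ in one letter combines with the first power of $a$
in the next letter to give $a^{nM}$ with $1\le|n|\le8$. So every
bi-infinite geodesic in the Cayley tree of the free group on $h_1,h_2$
spells a chain. We call the blocks of weight at least 9 {\it inner}. They
occur in runs of length $k$, separated by single blocks of weight at most
8. A nontrivial cyclically reduced word $h$ spells a periodic chain, and
\eqref{length} gives
$$\ell(h)\ge T:=k^2M/4.$$
Hence $H$ is free on $h_1,h_2$, and condition (1) of Theorem \ref{sc}
holds for every $K$.

For $9\le w\le 8+2k$, let $Q_w$ be the block of weight $w$ in the path
that starts at $x$ and is spelled by $h_1$ or $h_2$. Up to orientation,
every inner block of weight $w$ in one of our chains is $hQ_w$ for some
$h\in H$. Two adjacent inner blocks are $hQ_w$ and $hQ_{w+1}$ with the
same $h$.

{\bf Step 2: the set $Y$.} Let $Y$ be the union of the lines of these
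chains. It is $H$-invariant. Each end of the Cayley tree determines a
point of $\partial X$, and the lines in question are exactly those that
join two distinct points obtained in this way.

Any two points $p,q\in Y$ lie within a universal distance of one of these
lines. This is clear if $|p-q|$ is small. Otherwise, by hyperbolicity, a
line of $Y$ through $p$ has an end $\xi$ for which $(\xi|q)_p$ is
universally bounded, and a line of $Y$ through $q$ has an end $\eta$ for
which $(\eta|p)_q$ is universally bounded. Then $\xi\ne\eta$, and the line
from $\xi$ to $\eta$ passes near $p$ and $q$. In particular $Y$ is
$\alpha$-quasiconvex for a universal $\alpha$. Let $\rho,\epsilon$ be the
corresponding constants from Theorem \ref{sc}. Choose $k$ so that
$$\epsilon k^2/4>10(2k+9).$$

{\bf Step 3: overlaps.} Suppose that the $\rho$-neighborhoods of $Y$ and
$\gamma Y$ intersect in a set of diameter greater than $\epsilon T$. We
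show that $\gamma\in H$. By Step 2 there are a universal $R$, lines
$L\subset\gamma Y$ and $L'\subset Y$, and a segment of $L$ of length at
least $\epsilon T-R$ in the $R$-neighborhood of $L'$. Every interval of
$L$ has length at most $(2k+9)M$. So for large $M$ this segment contains
six consecutive intervals. Lemma \ref{match} matches the four middle
blocks with blocks of the chain of $L'$.

Among those four there are two adjacent inner blocks, say $\gamma hQ_w$
and $\gamma hQ_{w+1}$ with $h\in H$. They are matched with adjacent blocks
of weights $w$ and $w+1$, that is, with $h'Q_w$ and $h'Q_{w+1}$ for some
$h'\in H$. Put $\beta=h'^{-1}\gamma h$. Then $\beta$ preserves the
$a$-line $A_w$ containing $Q_w$ and the $a$-line $A_{w+1}$ containing
$Q_{w+1}$. The matching respects adjacency, so $\beta$ moves each endpoint
of $Q_w$ by at most $c(N,R)$. For large $M$ it therefore preserves the
orientation of $A_w$. It also preserves $\pi_{A_w}(A_{w+1})$, which is
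bounded by (BP). So $\beta$ fixes $A_w$ pointwise. By rigidity $\beta=1$,
and $\gamma\in H$.

Since $Y$ is unbounded, Step 3 shows that the stabilizer of $Y$ is $H$. It
also proves condition (2). Finally $T\ge\rho$ for large $M$, and Theorem
\ref{sc} applies.
\end{proof}

\begin{proof}[Proof of the second assertion of the Main Theorem]
The free group $H=\langle h_1,h_2\rangle\subset\Gamma_1$ is the same for
all the actions. Let $K$ be normal in $H$. The normal closure of $K$ in
$\Gamma$ is the union of its normal closures in the $\Gamma_n$, so by
Proposition \ref{cep} it intersects $H$ in $K$. Thus $H/K$ embeds in a
quotient of $\Gamma$. By the theorem of Higman, Neumann and Neumann, every
countable group embeds in a group of the form $H/K$.
\end{proof}

\section{Trees and Kleinian groups}\label{s:standard}

\begin{definition}
An isometric action of $G$ on $X$ is {\it standard} if $G$ has a subgroup
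$G'$ of index at most 2 for which one of the following holds.
\begin{enumerate}
\item[{\bf (T)}] $X$ is a simplicial tree with edges of length 1, and no
nontrivial element of $G'$ fixes a segment of length 5 pointwise.
\item[{\bf (H)}] $X$ is $\HH^2$ or $\HH^3$, the action has discrete image
and virtually solvable kernel, and every element of $G'$ that fixes a line
pointwise acts trivially.
\end{enumerate}
\end{definition}

In (T), segments have their endpoints at vertices, and we allow inversions
and the one-point tree. The restriction of a standard action to a subgroup
is standard. In both cases the stabilizer of a line is virtually solvable.

\begin{lemma}\label{bp}
There is a universal $N$ such that, in every standard action, (BP) holds
for every element $a$ with $\ell(a)\ge1$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(a)$ and suppose that $\diam\pi_A(\gamma A)>N\ell$. Then
$A$ and $\gamma A$ run close together for a long time. Let $b$ be the one
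of $\gamma a^{\pm1}\gamma^{-1}$ that translates there in the same
direction as $a$. We must show that $a$ and $b$ have the same axis.

{\bf Case (T).} The projection is $A\cap\gamma A$. If $N\ge 10$, the
elements $1$, $a^{-1}b$ and $a^{-2}b^2$ fix a common segment of length 5.
Its pointwise stabilizer has order at most 2, so two of these elements
coincide. Hence $a^2=b^2$.

{\bf Case (H).} Replace $G$ by its image. Let $\mu<1$ be a Margulis
constant for $\HH^2$ and $\HH^3$, so that the elements of $G$ moving a
given point by at most $\mu$ generate a virtually abelian group. Geodesics
converge exponentially, so a segment $J\subset A$ of length at least
$N\ell-c$ lies within $\mu/4$ of $\gamma A$, where $c$ is universal. If
$z,az\in J$, then comparing $z$ and $az$ with their projections to
$\gamma A$ gives $|az-bz|\le\mu$. That is, $t=a^{-1}b$ moves $z$ by at
most $\mu$. For large $N$ it follows that $a^{-i}ta^i$ moves the midpoint
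of $J$ by at most $\mu$ whenever $|i|\le5$. So the groups
$$E_j=\langle a^{-i}ta^i:|i|\le j\rangle,\qquad 0\le j\le5,$$
are virtually abelian. Note that $a^{\mp1}E_ja^{\pm1}\subset E_{j+1}$.

Suppose that $E_4$ is infinite. The limit set of $E_5$ consists of one or
two points, and it is also the limit set of every infinite subgroup of
$E_5$. So it is invariant under $a$ and $t$, and hence under $b$. Then $a$
and $b$ have a common fixed point at infinity. In a discrete group this
forces their axes to agree.

Suppose that $E_4$ is finite. The fixed sets $F_j$ of the $E_j$, for
$0\le j\le4$, form a decreasing sequence of five nonempty totally geodesic
subspaces. By dimension, $F_j=F_{j+1}$ for some $j\le3$. Since
$F_{j+1}\subset a^{\pm1}F_j$, this subspace is $a$-invariant, and so it
contains $A$. Thus $t$ fixes $A$ pointwise, and $b=at$ translates along
$A$.
\end{proof}

For a finite set $S$ of isometries put
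$L(S)=\inf_y\max_{g\in S}|y-gy|$. Breuillard and Fujiwara
\cite[Theorem 1.4]{BrF} proved an inequality for Gromov hyperbolic spaces
which gives a universal $\kappa$ such that, in any $CAT(-1)$ space and for
any finite $S$ containing 1,
\begin{equation}\label{bochi}
\max_{g\in S^2}\ell(g)\ge L(S)-\kappa.
\end{equation}

\begin{prop}\label{pair}
There is a universal integer $N$ with the following property. Consider a
standard action of $G$, and a finite symmetric set $S\subset G$ containing
1. Assume that $\langle S\rangle$ is not virtually solvable and fixes no
point of $X$. Then there is an $N$-pair $(a,s)$ for the action of $G$ with
$a\in S^N$ and $s\in S$.
\end{prop}

\begin{proof}
Choose $m$ so that a ball of radius $\kappa+1$ in $\HH^2$ or $\HH^3$ is
covered by $m$ balls of radius $\mu/2$. Let $a$ be an element of $S^{2m}$
with the largest translation length. We claim that $\ell(a)\ge1$.

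In case (T), Serre's lemma says that some element of $S^2$ has no fixed
point, and its translation length is a positive integer. In case (H), by
\eqref{bochi} it is enough to show that $L(S^m)\ge\kappa+1$. If this
fails, then $S^my$ lies in the ball of radius $\kappa+1$ about some point
$y$. Let $E$ be the subgroup generated by the elements of
$\langle S\rangle$ that move $y$ by at most $\mu$. It is virtually
solvable, and $S^m$ meets at most $m$ left cosets of $E$. The number of
cosets met by $S^j$ increases strictly with $j$ until all cosets have been
met. So $E$ has finite index in $\langle S\rangle$, which is a
contradiction. This proves the claim.

By \eqref{bochi} there is a point $y$ that every element of $S^m$ moves by
at most $\ell(a)+\kappa+1\le(\kappa+2)\ell(a)$. In particular
$|y-ay|\le2(\kappa+2)\ell(a)$. Let $x$ be the projection of $y$ to the
axis $A$ of $a$. Since $\ell(a)\ge1$, we have $|x-y|\le\frac12|y-ay|+c$
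for a universal $c$. So every element of $S$ moves $x$ by at most a
universal multiple of $\ell(a)$. The stabilizer of $A$ is virtually
solvable, so $sA\ne A$ for some $s\in S$. This proves (SH), and Lemma
\ref{bp} gives (BP).
\end{proof}

\section{3-manifold groups}\label{s:three}

We use the prime decomposition, the JSJ decomposition and the
geometrization theorem, for which we refer to \cite[Chapter 1]{AFW}.

\begin{definition}
A finitely generated group has {\it level $\le1$} if it is virtually
solvable or has a standard action of type (H). For $d\ge2$, it has
{\it level $\le d$} if it has a standard action of type (T) in which every
finitely generated subgroup that fixes a point has level $\le d-1$.
\end{definition}

Having level $\le d$ passes to finitely generated subgroups. The action on
a point shows that it implies level $\le d+1$.

\begin{lemma}\label{aspherical}
Suppose that $G$ has a subgroup $G^+$ of index at most 2 which is the
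fundamental group of a closed orientable aspherical 3-manifold $W$. Then
$G$ has level $\le2$.
\end{lemma}

\begin{proof}
We may assume that $G$ is not virtually solvable. Let $X$ be the
Bass--Serre tree of the JSJ decomposition of $W$, which may be a point. No
nontrivial element of $G^+$ fixes a segment of length 5 in $X$. See
\cite[Lemma 2.4]{WZ}, and \cite{CS} for the case where some pieces are
twisted $I$-bundles over the Klein bottle. If $X$ is not a point, then $W$
is Haken. By Waldhausen's theorem every automorphism of $G^+$ is then
induced by a homeomorphism, and this homeomorphism preserves the
decomposition up to isotopy. So the action of $G^+$ on $X$ extends to $G$,
and the extension is standard.

The stabilizer of an interior point of an edge is virtually abelian. Let
$v$ be a vertex. Then $G_v^+=G_v\cap G^+$ is the fundamental group of a
piece which is hyperbolic of finite volume or Seifert fibered, and
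conjugation by $G_v$ permutes its peripheral subgroups. We check that
$G_v$ has level $\le1$.

If the piece is hyperbolic, Mostow--Prasad rigidity extends the action of
$G_v^+$ on $\HH^3$ to $G_v$. This action is standard, because $G_v^+$ acts
freely. Suppose that the piece is Seifert fibered and that $G_v$ is not
virtually solvable. Then the base orbifold is hyperbolic, and the fiber
subgroup $Z$ is characteristic in $G_v^+$. The outer action of $G_v/G_v^+$
on the orbifold group $G_v^+/Z$ preserves the peripheral structure. By
Nielsen realization \cite{Ke} it is induced by isometries of a hyperbolic
structure on the base. So $G_v$ acts on $\HH^2$ with discrete image and
virtually cyclic kernel. This action is standard, with $G'$ the subgroup
that preserves the orientation of $\HH^2$.
\end{proof}

\begin{prop}\label{level}
Every finitely generated 3-manifold group has level $\le3$.
\end{prop}

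\begin{proof}
By \cite{Sc} the group is the fundamental group of a compact 3-manifold.
A compact manifold with boundary is a retract of its double. So it is
enough to consider the fundamental group $G$ of a closed 3-manifold. Let
$G^+$ be the orientation subgroup. By the prime decomposition, $G^+$ is a
free product of finite groups, infinite cyclic groups, and fundamental
groups of closed orientable aspherical manifolds. Groups of the last kind
are torsion-free and one-ended. We call their conjugates in $G^+$ the
{\it aspherical factors}. They are the maximal finitely generated
one-ended subgroups of $G^+$, so conjugation by $G$ permutes them.

By Dunwoody's accessibility theorem \cite{Du}, $G$ acts on a tree without
inversions, with finite edge stabilizers and with finitely generated
vertex stabilizers that are finite or one-ended. If $G_v$ is one-ended,
then $G_v\cap G^+$ lies in a unique aspherical factor $P$, and so $G_v$
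normalizes $P$. The normalizer of $P$ in $G$ contains $P$ with index at
most 2. By Lemma \ref{aspherical}, $G_v$ has level $\le2$.

Now collapse every edge whose stabilizer meets $G^+$ nontrivially. The
endpoints of such an edge have finite stabilizers, since aspherical
factors are torsion-free. Each nontrivial finite subgroup of $G^+$ lies in
exactly one conjugate of a finite free factor. Hence all edges in one
collapsed subtree determine the same conjugate $F$. The stabilizer in
$G^+$ of this subtree normalizes $F$, so it is contained in $F$. Thus the
new vertices have finite stabilizers. In the new tree no nontrivial
element of $G^+$ fixes an edge. So the action is standard, and its point
stabilizers have level $\le2$.
\end{proof}

\begin{lemma}\label{solvable}
If every finitely generated subgroup of a 3-manifold group $\Gamma$ is
virtually solvable, then so is $\Gamma$.
\end{lemma}

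\begin{proof}
We may assume that the manifold is orientable. By \cite{Sc} and the
classification in \cite[Section 1.11]{AFW}, each finitely generated
subgroup embeds in the isometry group of one of $S^3$, $S^2\times\R$,
$\R^3$, Nil and Sol. These five Lie groups are linear, so all finitely
generated subgroups embed in $GL_r(\R)$ for a single $r$. Then $\Gamma$
embeds in $GL_r$ of an ultrapower of $\R$. It has no nonabelian free
subgroup. In characteristic zero the Tits alternative \cite{Ti} holds
without finite generation, so $\Gamma$ is virtually solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
A virtually solvable group is amenable, so its $\QH$ vanishes. Suppose
that $\Gamma$ is not virtually solvable. Write it as the union of finitely
generated subgroups $\Gamma_1\subset\Gamma_2\subset\cdots$. Each of them
is the fundamental group of a covering space. By Proposition \ref{level}
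there is a least $d\in\{1,2,3\}$ such that every $\Gamma_n$ has level
$\le d$. After discarding finitely many terms we may assume that
$\Gamma_1$ is not virtually solvable, by Lemma \ref{solvable}. If $d\ge2$
we may also assume that $\Gamma_1$ does not have level $\le d-1$.

Let $\Gamma_n$ act on $X_n$ by the standard action in the definition of
level $\le d$. Then $\Gamma_1$ fixes no point of $X_n$. For $d\ge2$ this
follows from the choice of $\Gamma_1$. For $d=1$ it holds because point
stabilizers are virtually solvable. Let $S$ be a finite symmetric
generating set of $\Gamma_1$ containing 1. For each $n$, Proposition
\ref{pair} gives an $N$-pair in the finite set $S^N\times S$. One pair
occurs for infinitely many $n$. The Main Theorem, applied to that
subsequence, shows that $\QH(\Gamma)$ is infinite-dimensional.

Let $\Gamma'_n\subset\Gamma_n$ be the subgroup of index at most 2 in the
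definition of a standard action. Each $\Gamma_m$ has only finitely many
subgroups of index at most 2. By a diagonal argument there are
$n_1<n_2<\cdots$ such that $\Lambda_m=\Gamma_m\cap\Gamma'_{n_j}$ does not
depend on $j\ge m$. The $\Lambda_m$ increase, and their union $\Lambda$
has index at most 2 in $\Gamma$. Let $\Lambda_m$ act on $X_{n_m}$. Every
$N$-pair for this action is rigid. The group $\Lambda_1$ has finite index
in $\Gamma_1$, so it is finitely generated, is not virtually solvable, and
fixes no point of any $X_n$. Proposition \ref{pair} and the Main Theorem,
applied as before, show that $\Lambda$ is SQ-universal. By a lemma of
P.~M.~Neumann \cite{Ne}, a group with an SQ-universal subgroup of finite
index is SQ-universal.
\end{proof}

\section{A locally free example}\label{s:example}

In this section we prove Theorem \ref{example}.

\begin{lemma}\label{tower}
There is a nonabelian increasing union $\Gamma$ of finitely generated free
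groups with the following properties.
\begin{enumerate}[(1)]
\item $\Gamma$ has no proper subgroup of finite index.
\item For every pair of non-commuting elements $g,s\in\Gamma$ there are
elements $\gamma_n\in\Gamma$, defined for all large $n$, such that
$$\gamma_n=\gamma_{n+1}^{-1}\,(g^{3^n}s)^{n!}\,\gamma_{n+1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge2$ let $F_n$ be free on $t_{n,1},\dots,t_{n,n}$, and let
$F_{n,j}$ be the subgroup generated by the first $j$ of these. We
construct embeddings $F_n\to F_{n+1}$ that carry $F_{n,j}$ into
$F_{n+1,j}$, and we regard them as inclusions. When we reach $F_{j-1}$,
for $j\ge3$, we also choose non-commuting elements $g_j,s_j\in F_{j-1}$.
Each $F_n$ is countable, so the choices can be scheduled in such a way
that every ordered non-commuting pair in every $F_n$ is eventually chosen.

Define $F_n\to F_{n+1}$ on $F_{n,j}$ by induction on $j$, as follows:
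$$t_{n,j}\mapsto t_{n+1,j}^{\,n!}\quad(j=1,2),\qquad
t_{n,j}\mapsto t_{n+1,j}^{-1}\,(g_j^{3^n}s_j)^{n!}\,t_{n+1,j}
\quad(3\le j\le n).$$
In the second formula $g_j$ and $s_j$ lie in $F_{n,j-1}$, which has
already been embedded in $F_{n+1,j-1}$. They do not commute, so
$g_j^{3^n}s_j\ne1$. The group $F_{n+1,j-1}$ and its conjugate by
$t_{n+1,j}$ generate their free product. Hence the map is injective on
$F_{n,j}=F_{n,j-1}*\langle t_{n,j}\rangle$.

Let $\Gamma$ be the union. Property (2) holds for $(g_j,s_j)$ with
$\gamma_n=t_{n,j}$. Every element of $\Gamma$ is a product of $n!$-th
powers for all large $n$, so it dies in every finite quotient. This proves
(1).
\end{proof}

\begin{lemma}\label{noquotient}
The group $\Gamma$ of Lemma \ref{tower} has no acylindrically hyperbolic
quotient.
\end{lemma}

\begin{proof}
Suppose that $Q$ is such a quotient. Then $Q$ acts on a geodesic Gromov
hyperbolic space with a basepoint $x$, and there is a loxodromic $g\in Q$
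with the following properties \cite{BF02}, \cite[Section 6]{DGO}. The
centralizer of $g$ lies in a virtually cyclic subgroup $E\ne Q$. The orbit
$Ex$ is quasiconvex, and the projections to $Ex$ of the sets $hEx$ with
$h\notin E$ have uniformly bounded diameter.

Choose $s\notin E$. Lifts of $g$ and $s$ to $\Gamma$ do not commute, so
there are $\gamma_n\in Q$ with
$$\gamma_n=\gamma_{n+1}^{-1}u_n^{n!}\gamma_{n+1},\qquad u_n=g^{3^n}s.$$
Let $\tau>0$ be the stable translation length of $g$. In the rest of the
proof $n$ is large, and $c$ stands for constants that do not depend on
$n$.

For a translate $B$ of $Ex$, let $d_B(p,q)$ be the diameter of the union
of the coarse projections of $p$ and $q$ to $B$. Put
$\delta(p,q)=\sup_B d_B(p,q)$. This function is $Q$-invariant and
satisfies the triangle inequality. It is finite, because projections are
coarsely Lipschitz. Up to a bounded error, $d_B(p,q)$ is the length for
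which $[p,q]$ stays near $B$. In particular, if $p'$ and $q'$ are within a
bounded distance of $[p,q]$, then $\delta(p',q')\le\delta(p,q)+c$.

As in Lemma \ref{line}, the $\langle u_n\rangle$-translates of
$[x,g^{3^n}x]\cup[g^{3^n}x,u_nx]$ form a quasi-geodesic $L_n$ through $x$,
with constants independent of $n$. Its long segments have length
$3^n\tau$ up to a bounded error. A translate $B$ cannot stay near long
parts of two consecutive long segments, since these correspond to
different cosets of $E$. Therefore
\begin{equation}\label{along}
\delta(p,q)\le3^n\tau+c\qquad\mbox{for all }p,q\in L_n.
\end{equation}

Put $D_n=\delta(x,\gamma_nx)$ and $y=\gamma_{n+1}x$, and let $y'$ be a
projection of $y$ to $L_n$. Then $D_{n+1}=\delta(x,y)$ and
$D_n=\delta(y,u_n^{n!}y)$. The translation length of $u_n$ tends to
infinity, so $[y,u_n^{n!}y]$ passes within $c$ of $y'$ and of
$u_n^{n!}y'$. The part of $L_n$ between these two points contains a whole
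long segment. Hence
$$D_n\ge3^n\tau-c.$$
Also, by the triangle inequality and \eqref{along},
$$D_n\ge\delta(y,y')-c\ge D_{n+1}-3^n\tau-c.$$
Fix a large $m$. For every $n>m$ these inequalities give
$$D_m\ge3^n\tau-c-\sum_{j=m}^{n-1}(3^j\tau+c)\ge\tfrac12\,3^n\tau-cn.$$
The right side tends to infinity with $n$, but $D_m$ is finite. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $V_n$ be an orientable handlebody with fundamental group $F_n$. The
inclusion $F_n\to F_{n+1}$ is represented by a wedge of $n$ circles in the
interior of $V_{n+1}$, and by general position we may take the wedge to be
embedded. Identifying $V_n$ with a regular neighborhood of the wedge gives
an embedding $V_n\to\operatorname{int}V_{n+1}$ that induces the inclusion.
The union of the $V_n$ is an open orientable 3-manifold with fundamental
group $\Gamma$. Now apply Lemmas \ref{tower} and \ref{noquotient}.
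\end{proof}

The last construction realizes every countable locally free group as a
3-manifold group. So Theorem \ref{three} also shows that every nonabelian
countable locally free group is SQ-universal and has infinite-dimensional
$\QH$.

\end{document}
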